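\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Zl}{\overline{\mathbb Z}_\ell}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\Lpsi}{{}^L\psi}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
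\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Depth-zero local Langlands via Brauer blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field of residue characteristic $p$, split over an unramified extension. We give a short, unconditional proof that the Fargues--Scholze parameter of an irreducible depth-zero representation of $G$ is tame and is given on inertia by Deligne--Lusztig theory. The coefficients may be $\Fl$ or $\Ql$, for any $\ell\ne p$. Like Cotner and Feng, we use modular functoriality and independence of $\ell$. We apply them to blocks of finite groups instead of individual representations, so that no Tate cohomology has to be computed. The induction then runs on the inequality $\chi(1)^2\le[\Gamma:Z(\Gamma)]$ for an irreducible character $\chi$ of a finite group $\Gamma$.
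\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fargues and Scholze \cite{FS} attach a semisimple $L$-parameter $\varphi_\pi$ to each irreducible smooth representation $\pi$ of a reductive group over a local field. When $\pi$ has depth zero, Deligne--Lusztig theory attaches to it a semisimple class $\LS(\pi)$ in the dual group, and $\varphi_\pi$ should send a generator of tame inertia to this class. Fu \cite{Fu} proved this for unramified groups under two geometric assumptions, one on nearby cycles for shtuka spaces and one on hyperbolic localization. Cotner and Feng \cite{Cot,CF1,CF2} developed an unconditional method, based on Tate cohomology. The aim of this paper is a short proof.

Let $E$ be a non-archimedean local field with residue field $k=\F_q$ of characteristic $p$. Let $W_E\supset I_E\supset P_E$ be its Weil, inertia and wild inertia groups, and let $\tau_E$ be a topological generator of $I_E/P_E$. For a tame parameter $\varphi$, write $\ev_{\tau_E}(\varphi)$ for the image of $\varphi(\tau_E)$ in $\widehat G/\!/\widehat G=\widehat T/\!/W$.

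\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over $E$ which splits over an unramified extension. Let $\ell\neq p$ be a prime, and let $\Lambda$ be $\Fl$ or $\Ql$. For every irreducible smooth depth-zero $\Lambda$-representation $\pi$ of $G(E)$:
\begin{enumerate}
\item the parameter $\varphi_\pi$ is trivial on $P_E$;
\item $\ev_{\tau_E}(\varphi_\pi)=\LS(\pi)$ in $(\widehat T/\!/W)(\Lambda)$.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{Fu} (Theorem 1.0.6 there). It does not need the two assumptions, quasi-splitness, or the condition $\ell\nmid|\pi_0Z(G)|$. Fu's results on tameness and support of shtuka cohomology follow formally (Corollary \ref{cor:sht}). We do not recover his finer filtration on that cohomology \cite[Theorem 1.0.4]{Fu}.

Besides \cite{FS} and classical representation theory, the proof quotes two general theorems: Scholze's independence of $\ell$ \cite{Sch} and Feng's modular functoriality \cite{Fe}. Neither statement involves depth zero or Deligne--Lusztig theory. They are also the starting point of Cotner and Feng, and what we simplify is the passage from them to Theorem \ref{thm:main}.

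\subsection{Reduction to finite groups}
Fix $\gamma\in I_E$, and let $\Gamma$ be the finite reductive quotient of a parahoric subgroup. An irreducible complex character $\chi$ of $\Gamma$ has two invariants in $\widehat T/\!/W$. One is the class $\Phi(\chi)$ of $\varphi_\pi(\gamma)$, for any $\pi$ containing $\chi$. The other is its Deligne--Lusztig class $s(\chi)$. Both have finite order, and modulo any $\ell\ne p$ both depend only on the $\ell$-block of $\chi$. The theorem amounts to $\Phi=s$.

\subsection{Commutation with the Brauer homomorphism}
An automorphism $\sigma$ of $G$ of order $\ell$ links $\ell$-blocks of $\Gamma$ to $\ell$-blocks of $\Gamma^\sigma$, through the Brauer homomorphism. We consider unramified base change and inner automorphisms, and show that $\Phi$ and $s$ change by the same rule along a link. For $\Phi$ this comes from Feng's theorem. For $s$ it comes from the fixed points of $\sigma$ on a Deligne--Lusztig variety.

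\subsection{Reduction to the torus case}
It remains to connect $\chi$ to a torus by links at primes that do not divide the orders of $\Phi(\chi)$ and $s(\chi)$. Base change links $\chi$ to some character $\chi'$ over $\F_{q^r}$, for a large prime $r$. We need to know nothing about $\chi'$. By a size estimate, \emph{every} irreducible character over $\F_{q^r}$ has a non-central defect group at some large prime. A suitable element of that defect group gives a link to a smaller group, and we conclude by induction.

\subsection{Organization of the paper}
Section \ref{sec:basic} defines $s$ and $\Phi$ and reduces Theorem \ref{thm:main} to their equality. Section \ref{sec:brauer} proves the rule for links, and Section \ref{sec:torus} carries out the induction. Section \ref{sec:sht} gives the application to shtukas.

\subsection{Related work}
Eteve \cite{Ete} treated split groups over local function fields, and Fu's argument follows his. Dat and Lanard \cite{DaL} proved tameness for quasi-split groups by congruences between blocks. They also combined the theorems of Feng and Scholze to obtain special cases of Theorem \ref{thm:main}(2).

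The closest work is that of Cotner \cite{Cot}, on non-singular depth-zero supercuspidals, and of Cotner and Feng \cite{CF1,CF2}, on all cuspidal representations from Yu's construction. The plan of making an unramified base change of large prime degree, and then passing to the centralizer of an element of large prime order, is theirs. They follow an explicit cuspidal representation through both steps. In depth zero this uses Deligne--Lusztig theory for disconnected groups, the effect of the Glauberman correspondence on cuspidality, Lusztig series and fields of definition, and lower bounds for Tate cohomology in terms of Lusztig restriction. None of these is needed here, and singular characters need no separate treatment. The new ingredients are the passage to blocks inside the Bernstein center and Lemma \ref{lem:defect}. Their results, on the other hand, reach ramified groups, positive depth and Frobenius elements.

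The rule for $s$ in Proposition \ref{prop:link} is not essentially new. For inner automorphisms it is a form of \cite[Th\'eor\`eme 3.2]{BM}; see \cite{BDR} for an approach through fixed points. For base change it is close to results of Digne \cite{Dig} and Cotner \cite{Cot}, and the latter points out the analogy with Brauer's second main theorem. We include one proof for both cases. Lemma \ref{lem:psi} overlaps with \cite[Proposition 10.2.1]{Fe} and with computations in \cite{CF2}. The normalized Brauer homomorphism is due to Treumann and Venkatesh \cite{TV}.

\subsection{Notation}
Write $E_n/E$ for the unramified extension of degree $n$, and $k_n$ for its residue field. \emph{All reductive $E$-groups are connected and split over some $E_n$.} Thus $I_E$ acts trivially on $\widehat G$. Put $\cc_G=\widehat T/\!/W$, where $W$ is the absolute Weyl group, and let $[g]\in\cc_G$ be the class of $g\in\widehat G$. For a point $x$ of the enlarged building, $G_x\supset G_x^+$ are the parahoric subgroup and its pro-$p$ radical, $M_x$ is the reductive quotient, and $\Gamma_x=M_x(k)=G_x/G_x^+$.

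For each prime $\ell\ne p$ fix an isomorphism $\C\cong\Ql$, and use the positive square root of $q$. When $\ell$ is clear, put $\F=\Fl$. Suppose $y\in\cc_G(\C)$ is represented by an element of $\widehat T$ of finite order. It then has a reduction $\bar y\in\cc_G(\F)$ and, for any set $\Sigma$ of primes, a $\Sigma$-primary part $y_\Sigma\in\cc_G(\C)$. Since reduction is injective on roots of unity of order prime to $\ell$,
\begin{equation}\label{eq:sigma}
\bar y=\bar y'\ \text{ and }\ \ell\notin\Sigma\quad\Longrightarrow\quad y_\Sigma=y'_\Sigma .
\end{equation}

An \emph{$\ell$-block} of a finite group $\Gamma$ is a primitive central idempotent $b$ of $\F[\Gamma]$, identified with its lift to $\Zl[\Gamma]$. Its central character is $\omega_b\colon Z(\F[\Gamma])\to\F$. The blocks of an abelian group are the idempotents $e_\theta$ of its $\F^\times$-valued characters $\theta$. For a compact open pro-$p$ subgroup $K$ of $G(E)$, let $\mathcal H(G,K)$ be the Hecke algebra, with $K$ of volume one, and let $e_K$ be its unit. The group algebra of $\Gamma_x$ is a subalgebra of $\mathcal H(G,G_x^+)$.

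We fix $\gamma\in I_E$ throughout; the invariants $s$ and $\Phi$ depend on it.

\section{Basic notions}\label{sec:basic}

\subsection{The Deligne--Lusztig class}
Let $a_n\in k_n^\times$ be the residue of the image of $\gamma$ under the reciprocity map $W_{E_n}\to E_n^\times$, normalized as in \cite{FS}. Let $\sT$ be a $k$-torus split by $k_n$. A character $\theta$ of $\sT(k)$ defines a point of the dual torus,
\begin{equation}\label{eq:stheta}
s_\theta\colon X_*(\sT)\to\Lambda^\times,\qquad \lambda\mapsto\theta\bigl(N_{k_n/k}\,\lambda(a_n)\bigr).
\end{equation}
It is independent of $n$ and functorial in $\sT$, and it is trivial if $\gamma\in P_E$. If $\gamma$ lifts $\tau_E$, the $a_n$ are norm-compatible generators of the groups $k_n^\times$. Then $\theta\mapsto s_\theta$ is the usual identification of characters with Frobenius-fixed points of the dual torus, for the trivialization of roots of unity that corresponds to $\tau_E$.

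A maximal $k$-torus $\sT\subset M_x$ is the reduction of an unramified maximal torus of $G$, so $s_\theta$ has a class $[s_\theta]\in\cc_G$. For a Borel subgroup $\sT\sU$ of $M_x$ over $\bar k$, the group $\Gamma_x\times\sT(k)$ acts by left and right translation on
\[
Y_\sU=\{g\in M_x : g^{-1}F(g)\in\sU\},
\]
where $F$ is the Frobenius. We use the following facts about $H^*_c(Y_\sU)=H^*_c(Y_\sU,\Ql)$.
\begin{enumerate}
\item[(D1)] For each $\chi\in\Irr(\Gamma_x)$, some $\chi\boxtimes\theta$ occurs in some $H^i_c(Y_\sU)$. The class $s(\chi):=[s_\theta]\in\cc_G(\C)$ depends only on $\chi$ \cite[6.2, 7.7]{DL}.
\item[(D2)] The regular character of $\Gamma_x$ is a rational combination of the virtual characters $H^*_c(Y_\sU)$ \cite[7.5]{DL}.
\item[(D3)] Let $g$ and $u$ be commuting automorphisms of a quasi-projective $\bar k$-variety $Y$, of order prime to $p$ and a power of $p$ respectively. Then $\tr(gu\mid H^*_c(Y))=\tr(u\mid H^*_c(Y^g))$ \cite[3.2]{DL}.
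\item[(D4)] The reduction of $s(\chi)$ depends only on the $\ell$-block $b$ of $\chi$ \cite[Th\'eor\`eme 2.2]{BM}. We call it $s(b)$. It is also the class attached by modular Deligne--Lusztig induction to the simple $\F[\Gamma_x]$-modules in $b$ \cite[\S9]{BR}.
\end{enumerate}

An irreducible representation $\pi$ of $G(E)$ has depth zero if $\pi^{G_x^+}\ne0$ for some $x$. Take $\gamma$ above $\tau_E$. By definition, $\LS(\pi)$ is $s(\chi)$ if $\Lambda=\Ql$, and $s(b)$ if $\Lambda=\Fl$. Here $\chi$ is an irreducible $\Gamma_x$-subrepresentation of $\pi^{G_x^+}$, usually taken cuspidal, and $b$ is its block. The result is independent of the choices \cite{Lan}, as our proof also shows.

\subsection{Fargues--Scholze parameters}
We use the following properties of $\pi\mapsto\varphi_\pi$.
\begin{enumerate}
\item[(F1)] For $f\in\Z[\widehat T]^W=\Z[\widehat G]^{\widehat G}$, there is an excursion operator $z_f$ in the Bernstein center of $G(E)$ over $\Zl$. It acts by $f(\varphi_\pi(\gamma))$ on every irreducible $\pi$ over $\Ql$ or $\Fl$ \cite[\S\S VIII.4, IX.4]{FS}.
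\item[(F2)] The construction agrees with class field theory for tori. It is compatible with parabolic induction, and with homomorphisms inducing an isomorphism of adjoint groups \cite[Theorem I.9.6, Corollary IX.7.3]{FS}.
\item[(F3)] For complex $\pi$, the parameter $\varphi_\pi\colon W_E\to\widehat G(\C)$ is independent of $\ell$ and of the isomorphism $\C\cong\Ql$ \cite[Theorem 1.1]{Sch}. It is continuous, so $\varphi_\pi(I_E)$ is finite.
\end{enumerate}

\subsection{The Fargues--Scholze class of a character}

\begin{lemma}\label{lem:Phi}
Let $\chi\in\Irr(\Gamma_x)$ and $K=G_x^+$.
\begin{enumerate}
\item The class $\Phi(\chi):=[\varphi_\pi(\gamma)]$ is the same for all irreducible complex $\pi$ such that $\pi^K$ contains $\chi$.
\item The reduction of $\Phi(\chi)$ depends only on the $\ell$-block $b$ of $\chi$; call it $\Phi(b)$. The element $z_fe_K$ lies in $Z(\Zl[\Gamma_x])$, and $\omega_b(z_fe_K)=f(\Phi(b))$.
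\item If $\pi$ is irreducible over $\Fl$ and $b\pi^K\neq0$, then $[\varphi_\pi(\gamma)]=\Phi(b)$.
\end{enumerate}
\end{lemma}

Representations as in (1) and (3) exist: take irreducible quotients of compact inductions from $G_x$.

\begin{proof}
(1) Pull back to a $z$-extension $\widetilde G\to G$ split over an unramified extension. As $\cc_G\to\cc_{\widetilde G}$ is injective on points, (F2) lets us assume that $G_{\rm der}$ is simply connected. Passing to a smaller parahoric subgroup, we may assume that $\chi$ is cuspidal.

By \cite[Proposition 6.8, Theorem 6.11]{MP}, there is a Levi subgroup $L$, depending only on $x$, with the following properties. The group $L_x$ is a maximal parahoric subgroup with quotient $\Gamma_x$. Every $\pi$ containing $\chi$ has supercuspidal support $(L,\cInd_J^{L(E)}\tilde\chi)$, where $J$ is the normalizer of $L_x$ and $\tilde\chi$ is an irreducible representation of $J$ containing $\chi$.

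The Kottwitz homomorphism embeds $J/L_x$ in $\pi_1(L)$, which is torsion free because $L_{\rm der}$ is simply connected. For two choices of $\tilde\chi$, the abelian group $J/L_x$ has an eigenvector in $\Hom_{L_x}(\tilde\chi_1,\tilde\chi_2)\ne0$. So they differ by a character of $J/L_x$, and this extends to an unramified character of $L(E)$. Hence all our $\pi$ lie in one Bernstein component. There $z_f$ is a regular function on a connected variety. By (F3) it takes countably many values, so it is constant. The functions $f$ separate the points of $\cc_G$, and (1) follows.

(2) Let $e_\chi$ be the central idempotent of $\chi$. By (1), the two sides of
\[
z_fe_K=\sum_\chi f(\Phi(\chi))\,e_\chi
\]
act in the same way on every irreducible representation over $\Ql$, so they are equal. The left side has values in $\Zl$, and the right side is a class function on $\Gamma_x$. Thus $z_fe_K\in Z(\Zl[\Gamma_x])$, and $\omega_b(z_fe_K)$ is the reduction of $f(\Phi(\chi))$ for every $\chi$ in $b$.

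(3) The only eigenvalue of $z_f$ on $b\pi^K$ is $\omega_b(z_fe_K)$. Apply (F1) and (2).
\end{proof}

\subsection{Statement of the main comparison}

\begin{theorem}\label{thm:equal}
For all $G$, $x$ and $\chi\in\Irr(\Gamma_x)$, we have $\Phi(\chi)=s(\chi)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:equal}]
By Lemma \ref{lem:Phi}, $[\varphi_\pi(\gamma)]$ equals $s(\chi)$ if $\Lambda=\Ql$, and $s(b)$ if $\Lambda=\Fl$. For $\gamma\in P_E$ this class is trivial, so $\varphi_\pi(\gamma)$ is unipotent. It also has $p$-power order, so it equals $1$. Taking $\gamma$ above $\tau_E$ gives (2).
\end{proof}

\section{Commutation with the Brauer homomorphism}\label{sec:brauer}

\subsection{The statement}
Let $\ell\ne p$. We consider two types of automorphisms $\sigma$ of $G$ of order $\ell$, and put $H=G^\sigma$.
\begin{enumerate}
\item[(A)] $G=\Res_{E_\ell/E}H_{E_\ell}$, the automorphism $\sigma$ generates $\operatorname{Gal}(E_\ell/E)$, and $x$ lies in the building of $H$.
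\item[(B)] $\ell\nmid|W|$, and $\sigma$ is conjugation by an element $t$ which is not central in $G$, while $t^\ell$ is. Here $t$ is the Teichm\"uller lift of an element $\bar t\in\Gamma_x$ of $\ell$-power order, taken in an unramified maximal torus that lifts a maximal $k$-torus of $M_x$ containing $\bar t$.
\end{enumerate}
In type (B), the component groups of $H$ and $M_x^\sigma$ are subquotients of $W$ killed by $\ell$ \cite[\S2]{St}, so they are trivial. Thus in both types $H$ is connected and splits over an unramified extension, and $x$ lies in its building. Moreover $H_x=G_x^\sigma$ and $H_x^+=(G_x^+)^\sigma$, and the reductive quotient of $H_x$ is $M_x^\sigma$. In type (A) this is unramified descent. In type (B) it holds because the affine roots of $H$ are those of $G$ whose gradient kills $t$. Write $\Gamma=\Gamma_x$ and $\Delta=\Gamma^\sigma=H_x/H_x^+$.

The centralizer $T$ in $G$ of a maximal torus $S\subset H$ is a maximal torus, and $T^\sigma=S$. The dual of the norm $\Nm=\prod_{i=0}^{\ell-1}\sigma^i\colon T\to S$ induces a map
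\[
\nu\colon\cc_H\to\cc_G .
\]
In type (A) it is the diagonal $\cc_H\to\cc_H^\ell$. In type (B) it is induced by the $\ell$-th power map of $\widehat T$.

Let $K$ be a $\sigma$-stable compact open pro-$p$ subgroup of $G(E)$, so that $(G(E)/K)^\sigma=H(E)/K^\sigma$. With coefficients in $\F$, restriction of functions is a ring homomorphism $\Br\colon\mathcal H(G,K)^\sigma\to\mathcal H(H,K^\sigma)$ \cite[\S4]{TV}. For $K=G_x^+$ it extends the classical Brauer homomorphism $\F[\Gamma]^\sigma\to\F[\Delta]$. Let $\Fr$ raise the values of a function to the $\ell$-th power. For $a$ in the center of $\mathcal H(G,K)$ or of $\F[\Gamma]$, the normalized Brauer homomorphism is
\[
\br(a)=\Br\Bigl(\prod_{i=0}^{\ell-1}\sigma^i(\Fr^{-1}a)\Bigr).
\]

\begin{definition}
A block $b$ of $\Gamma$ and a block $c$ of $\Delta$ are \emph{linked} if $b_0=\Fr^{-1}b$ is $\sigma$-stable and $\Br(b_0)\,c=c$.
\end{definition}

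We record three properties of links.
\begin{enumerate}
\item[(L1)] Every $c$ is linked to some $b$. Indeed, $\Br$ kills sums over free $\sigma$-orbits, so $1=\sum\Br(b_0)$ over the $\sigma$-stable blocks $b_0$.
\item[(L2)] In type (B), if $\bar t$ lies in a defect group of $b$, then $b$ is linked to some $c$. Indeed, $\Br(b)\neq0$ \cite[Chapter 4]{Nav}, and $b_0$ has the same support as $b$.
\item[(L3)] If $b$ and $c$ are linked and $a\in Z(\F[\Gamma])$, then $\omega_c(\br a)=\omega_{b_0}(\Fr^{-1}a)^\ell=\omega_b(a)$.
\end{enumerate}

\begin{proposition}\label{prop:link}
If $b$ and $c$ are linked, then $s(b)=\nu(s(c))$ and $\Phi(b)=\nu(\Phi(c))$.
\end{proposition}

\subsection{The proof for $s$}
We use Brauer's second main theorem in the following form \cite[Chapter 5]{Nav}. Let $A$ be a finite group, $\sigma\in A$ an $\ell$-element, and $\xi$ an irreducible character in a block $b_A$. Then the function $y\mapsto\xi(\sigma y)$ on the $\ell$-regular elements of $C_A(\sigma)$ is a linear combination of irreducible Brauer characters from blocks $c'$ with $\Br(b_A)c'=c'$.

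The regular character of $\Delta$ has nonzero degree in the block $c$. So by (D2) there are a maximal $k$-torus $\sS\subset M_x^\sigma$, a Borel subgroup $\sS\sV$, and a character $\eta\colon\sS(k)\to\F^\times$ such that
\begin{equation}\label{eq:nonzero}
(c\otimes e_\eta)H^*_c(Y_\sV)\ \text{ has nonzero virtual dimension.}
\end{equation}
In particular $s(c)=[s_\eta]$.

Let $\sT$ be the centralizer of $\sS$ in $M_x$, and choose a $\sigma$-stable Borel subgroup $\sT\sU$ with $\sU^\sigma=\sV$. In type (A) take $\sU=\sV^\ell$. In type (B) we have $\bar t\in\sS=\sT$, and any $\sU\supset\sV$ will do. The group $A=(\Gamma\times\sT(k))\rtimes\langle\sigma\rangle$ acts on $Y_\sU$, and from the definitions
\[
Y_\sU^\sigma=Y_\sV,\qquad C_A(\sigma)=\Delta\times\sS(k)\times\langle\sigma\rangle .
\]
Let $y\in\Delta\times\sS(k)$ be $\ell$-regular, with prime-to-$p$ part $y'$. The prime-to-$p$ part of $\sigma y$ generates $\langle\sigma,y'\rangle$. Applying (D3) to both sides therefore gives
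\[
\tr(\sigma y\mid H^*_c(Y_\sU))=\tr(y\mid H^*_c(Y_\sV)).
\]
By \eqref{eq:nonzero}, the right side involves an irreducible Brauer character from the block $c\otimes e_\eta$. By Brauer's theorem, some constituent of $H_c^*(Y_\sU)$ lies in a block $b_A$ of $A$ with $\Br(b_A)(c\otimes e_\eta)\neq0$.

Let $\theta\colon\sT(k)\to\F^\times$ be the unique character with $\theta^\ell=\eta\circ\Nm$. It is $\sigma$-invariant and extends $\eta$, so $\Br(e_\theta)=e_\eta$. Thus $b_0\otimes e_\theta$ is a central idempotent of $\F[A]$ whose image under $\Br$ fixes $c\otimes e_\eta$. It follows that $b_A(b_0\otimes e_\theta)\ne0$, so $b_A$ is a summand of $b_0\otimes e_\theta$, and $b_0\otimes e_\theta$ does not kill $H^*_c(Y_\sU)$. Since the cohomology is defined over $\mathbb Q_\ell$, neither does the Galois conjugate $\Fr(b_0\otimes e_\theta)=b\otimes e_{\eta\circ\Nm}$. Hence
\[
s(b)=[s_{\eta\circ\Nm}]=\nu([s_\eta])=\nu(s(c)).\qed
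\]

\subsection{The proof for $\Phi$}
Let $\Exc_G$ be the excursion algebra over $\F$. Its $\F$-points are the semisimple $L$-parameters. Let $\FS_G$ be the map from $\Exc_G$ to the Bernstein center of $G(E)$ over $\F$. The reduction of $z_f$ is $\FS_G(\alpha_f)$, where $\alpha_f$ is an element with $\alpha_f(\varphi)=f(\varphi(\gamma))$. We quote Feng's theorem in its form for the Bernstein center.

\begin{theorem}[{\cite[Theorem 7.2.1 and \S\S9.2--9.3]{Fe}}]\label{thm:feng}
Let $\sigma$ be any $E$-automorphism of $G$ of order $\ell\ne p$ such that $H=G^\sigma$ is connected. There is an $L$-homomorphism $\Lpsi\colon{}^LH\to{}^LG$ over $\F$ such that
\[
\br\bigl(\FS_G(\alpha)\,e_K\bigr)=\FS_H(\Lpsi^*\alpha)\,e_{K^\sigma}
\]
for all $\alpha\in\Exc_G$ and all $\sigma$-stable compact open pro-$p$ subgroups $K$.
\end{theorem}

The map $\Lpsi$ is Tannakian dual to a functor between Satake categories, built from sheaf operations that commute with extension of the base field \cite[\S\S6--7]{Fe}. So its restriction to $\widehat H\times I_E$ does not change when $E$ is replaced by $E_n$. This is all we need from its construction.

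\begin{lemma}\label{lem:psi}
In types \textup{(A)} and \textup{(B)}, the $\widehat G$-component of $\Lpsi(h,\gamma)$ has class $\nu([h])$ for all $h\in\widehat H(\F)$.
\end{lemma}

\begin{proof}
Replace $E$ by an unramified extension over which $G$ has a $\sigma$-stable split Borel pair $T\subset B$, and for which $\sqrt q=1$ in $\F$. Then $H$ is split, with maximal torus $S=T^\sigma$, and all modulus characters are trivial. Write $\Lpsi(h,w)=(\widehat\psi(h)u(w),w)$ for $w\in W_E$. Each $u(w)$ commutes with $\widehat\psi(\widehat H)$.

Let $\eta$ be an unramified character of $S(E)$, and let $\xi$ be the character of $T(E)$ with $\xi^\ell=\eta\circ\Nm$. It is unramified and $\sigma$-invariant, and it extends $\eta$. Fix $K$ as above, and let $v\in(\Ind_B^G\xi)^K$ be supported on $B(E)K$, with $v(1)=1$. Then $v$ is $\sigma$-invariant, and $v|_H$ is a nonzero vector of $\Ind_{B^\sigma}^H\eta$. Counting $\sigma$-orbits on $G(E)/K$ shows that $(av)|_H=\Br(a)(v|_H)$ for $a\in\mathcal H(G,K)^\sigma$.

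By (F2), $a=\FS_G(\alpha)e_K$ acts on $(\Ind_B^G\xi^\ell)^K$ by the scalar $\alpha(\varphi_{\eta\circ\Nm})$. So $\Fr^{-1}a$ and its $\sigma$-conjugates act on $v$ by the $\ell$-th root of this scalar, and $\br(a)$ acts on $v|_H$ by the scalar itself. By Theorem \ref{thm:feng} and (F2) for $H$, we conclude that $\Lpsi\circ\varphi_\eta$ has semisimplification $\varphi_{\eta\circ\Nm}$.

As $\eta$ varies, $\varphi_\eta$ runs through the maps $w\mapsto h^{\deg w}$ with $h\in\widehat S$. Therefore
\[
[\widehat\psi(h)^{\deg w}\,u(w)]=\nu([h^{\deg w}])\qquad(h\in\widehat S,\ w\in W_E).
\]
Taking $h=1$ shows that each $u(w)$ is unipotent. As it commutes with $\widehat\psi(\widehat H)$, it does not affect these classes. Taking $\deg w=1$ now gives $[\widehat\psi(h)]=\nu([h])$ on $\widehat S$, hence on $\widehat H$.
\end{proof}

We finish the proof of Proposition \ref{prop:link}. Let $K=G_x^+$, and choose an irreducible $\F$-representation $\pi$ of $H(E)$ with $c\pi^{K^\sigma}\ne0$. By Lemma \ref{lem:Phi}(3), $[\varphi_\pi(\gamma)]=\Phi(c)$. By Theorem \ref{thm:feng} and Lemma \ref{lem:psi}, $\br(z_fe_K)$ acts on $\pi^{K^\sigma}$ by $f(\nu(\Phi(c)))$. By (L3) and Lemma \ref{lem:Phi}(2), its eigenvalue on $c\pi^{K^\sigma}$ is
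\[
\omega_c(\br(z_fe_K))=\omega_b(z_fe_K)=f(\Phi(b)).
\]
As $f$ is arbitrary, $\Phi(b)=\nu(\Phi(c))$.\qed

\section{Reduction to tori}\label{sec:torus}

\subsection{Blocks with non-central defect groups}
Let $\sZ$ be the common kernel of the roots of $G$ in a maximal torus of $M_x$. It is a central $k$-subgroup of $M_x$, independent of the torus. A semisimple element of $\Gamma_x$ lies in $\sZ$ exactly when its Teichm\"uller lift is central in $G$.

\begin{lemma}\label{lem:defect}
Suppose that $G$ is not a torus, and let $\Sigma\ni p$ be a finite set of primes. For every sufficiently large prime $r$ and every $\chi\in\Irr(M_x(k_r))$, there are a prime $\ell\notin\Sigma$ and an element $\bar t$ of a defect group of the $\ell$-block of $\chi$ such that $\bar t\notin\sZ(k_r)$ and $\bar t^{\,\ell}\in\sZ(k_r)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $M_x$ and $N$ its number of positive roots. Put $i_r=[M_x(k_r):\sZ(k_r)]$. Since $G$ is not a torus, $\dim\sZ<\rho$, so $i_r\ge Cq^{r(2N+1)}$ with $C>0$ independent of $r$. The degree $\chi(1)$ divides $i_r$, and $\chi(1)^2\le i_r$ \cite[(2.30), (3.12)]{Isa}. So $m=i_r/\chi(1)$ is an integer, and
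\begin{equation}\label{eq:lower}
m\ge C^{1/2}q^{rN}q^{r/2}.
\end{equation}

On the other hand, $|M_x(k_r)|=q^{rN}\prod_{j=1}^\rho(q^{rd_j}-\epsilon_j^r)$, for positive integers $d_j$ and roots of unity $\epsilon_j$ independent of $r$ \cite[\S2.9]{Car}. Choose $D>0$ divisible by every $d_j\operatorname{ord}(\epsilon_j)$, and such that $q^D\equiv1$ modulo every prime of $\Sigma\smallsetminus\{p\}$. Then $|M_x(k_r)|$ divides $q^{rN}(q^{rD}-1)^\rho$. Modulo each prime of $\Sigma\smallsetminus\{p\}$ we have $(q^{rD}-1)/(q^D-1)\equiv r$. So for $r\notin\Sigma$, the $\Sigma$-part of $m$ is at most $q^{rN}(q^D-1)^\rho$.

Comparing with \eqref{eq:lower}, for large $r$ the integer $m$ has a prime factor $\ell\notin\Sigma$. The order of a defect group of the $\ell$-block of $\chi$ is divisible by the $\ell$-part of $|M_x(k_r)|/\chi(1)=m\,|\sZ(k_r)|$ \cite[Chapters 3--4]{Nav}. Hence the defect group is not contained in $\sZ(k_r)$. A suitable power of an element outside $\sZ(k_r)$ serves as $\bar t$.
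\end{proof}

\subsection{Proof of Theorem \ref{thm:equal}}
Choose one simple factor of $(G_{\rm ad})_{\overline E}$ from each Galois orbit, and let $d(G)$ be the sum of their dimensions. This number is unchanged by $G\mapsto\Res_{E_r/E}G_{E_r}$ when $r$ is prime to the degree of a splitting field. It drops on passing to the connected centralizer of a non-central semisimple element $t\in G(E)$. Indeed, each orbit of simple factors of the centralizer has a member inside a chosen factor of $G$, and $t$ has nontrivial image in some chosen factor. We argue by induction on $d(G)$.

If $d(G)=0$, then $G$ is a torus, split by some $E_n$, and $\pi$ is a character extending $\chi$. By (F2), $\varphi_\pi|_{W_{E_n}}$ is the parameter of $\pi\circ N_{E_n/E}$. Its value at $\gamma$ is $s_\chi$, by \eqref{eq:stheta}.

Suppose $d(G)>0$. Let $\Sigma$ consist of $p$ and the primes dividing $|W|$, the degree of a splitting field, or the order of $\Phi(\chi)$ or $s(\chi)$. Choose a prime $r\notin\Sigma$ large enough for Lemma \ref{lem:defect}.

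\emph{Step 1: base change.} Put $G'=\Res_{E_r/E}G_{E_r}$, whose finite group at $x$ is $M_x(k_r)$. By (L1), the $r$-block of $\chi$ is linked in type (A) to an $r$-block of $M_x(k_r)$. Let $\chi'$ be any irreducible character in that block. Proposition \ref{prop:link} at the prime $r$, together with \eqref{eq:sigma}, gives
\begin{equation}\label{eq:step1}
\Phi(\chi')_\Sigma=(\Phi(\chi),\dots,\Phi(\chi)),\qquad s(\chi')_\Sigma=(s(\chi),\dots,s(\chi))
\end{equation}
in $\cc_{G'}=\cc_G^{\,r}$.

\emph{Step 2: an inner automorphism.} Apply Lemma \ref{lem:defect} to $\chi'$ to get $\ell\notin\Sigma$ and $\bar t$. The Weyl group of $G'$ has order $|W|^r$, which is prime to $\ell$. So $\bar t$ defines an automorphism of $G'$ of type (B), and its fixed group $H$ has $d(H)<d(G')=d(G)$. By (L2), the $\ell$-block $b$ of $\chi'$ is linked to a block $c$ of $H_x/H_x^+$. By induction $\Phi(c)=s(c)$, and Proposition \ref{prop:link} at the prime $\ell$ gives $\Phi(b)=s(b)$.

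By \eqref{eq:sigma}, $\Phi(\chi')_\Sigma=s(\chi')_\Sigma$. With \eqref{eq:step1}, this proves $\Phi(\chi)=s(\chi)$.\qed

\section{Cohomology of shtuka spaces}\label{sec:sht}

\subsection{Tameness and support}
Let $\Lambda=\Fl$ with $\ell\nmid p|\pi_0Z(G)|$, and take $\gamma$ above $\tau_E$. For $y\in\cc_G(\Lambda)$, let $e_y$ be the sum of the blocks $b$ of $\Gamma_x$ with $s(b)=y$, and put $\Pi_y=\cInd_{G_x}^{G(E)}(e_y\Lambda[\Gamma_x])$. For a finite set $I$, a representation $V$ of $({}^LG)^I$ and $\beta\in B(G)$, the complex
\[
C_y=i_\beta^*\,T_V\,i_{1!}\Pi_y
\]
is the $e_y$-part of the cohomology of the local shtuka space of level $G_x^+$ \cite[\S IX.3]{FS}. Here $T_V$ is the Hecke operator on $\operatorname{Bun}_G$. The following is \cite[Theorem 1.0.5]{Fu}, without its assumptions.

\begin{corollary}\label{cor:sht}
The group $P_E^I$ acts trivially on $C_y$. As a module over the ring of functions on the stack of $L$-parameters, $C_y$ is supported on $\ev_{\tau_E}^{-1}(y)$.
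\end{corollary}

\begin{proof}
The tame locus is open and closed in the stack of parameters, and $\ev_{\tau_E}$ takes finitely many values on it. So $\ev_{\tau_E}^{-1}(y)$ is cut out by an idempotent $\varepsilon$. The summand $(1-\varepsilon)\Pi_y$ is finitely generated, and by Theorem \ref{thm:main} it has no irreducible quotient. Hence it is zero. Under the spectral action \cite[Theorem X.0.1]{FS}, $T_V$ is the action of the vector bundle attached to $V$, with its tautological $W_E^I$-action. This commutes with $\varepsilon$, and $P_E^I$ acts trivially on the bundle over the tame locus.
\end{proof}

\end{document}
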